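\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\ve}{\varepsilon}
\newcommand{\pical}{\mathcal{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ninf}[1]{\|#1\|_{L^\infty}}

\begin{document}
\title[A short proof of the Keller-Segel JKO estimate]{A short proof of the $L^\infty$ estimate\\ for the Keller-Segel JKO scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^\infty$ estimate of Carrillo and Santambrogio for the JKO scheme of the parabolic-elliptic Keller-Segel system. One explicit competitor shows that a step with diffusion has no larger maximum than a step without diffusion in the same potential, and the area formula bounds the latter. Neither Kantorovich potentials nor regularity results for optimal transport are used. The estimate is obtained for every minimizer, for arbitrary convex diffusion energy and bounded data, on Lipschitz domains which need not be convex, and with an explicit constant independent of the dimension.
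\end{abstract}

\maketitle

\section{Introduction}

This note is about the parabolic-elliptic Keller-Segel system
\begin{equation}\label{syst}
\begin{cases}
\partial_t\rho+\chi\nabla\cdot(\rho\nabla u)-\nabla\cdot(\rho\nabla f'(\rho))=0&\text{in }(0,T)\times\Omega,\\
-\Delta u=\rho&\text{in }(0,T)\times\Omega,\\
u=0,\quad \rho\,(\chi\nabla u-\nabla f'(\rho))\cdot\nn=0&\text{on }(0,T)\times\partial\Omega,\\
\rho(0,\cdot)=\rho_0&\text{in }\Omega,
\end{cases}
\end{equation}
in which a probability density $\rho$ of cells diffuses and climbs the gradient of a signal $u$ emitted by the cells \cite{KS}. Throughout, $\chi>0$, the function $f:[0,\infty)\to\R$ is convex and continuous, and $\Omega\subset\R^d$ is a bounded open set with Lipschitz boundary, for instance any bounded convex open set.

Write $u_\rho\in H^1_0(\Omega)$ for the solution of $-\Delta u=\rho$. The energy
$$
J(\rho):=\int_\Omega f(\rho)\dd x-\frac\chi2\int_\Omega|\nabla u_\rho|^2\dd x
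$$
has \eqref{syst} as its gradient flow for the Wasserstein distance $W_2$. Recall that $W_2^2(\rho,g)$ is the minimum of $\int|x-y|^2\dd\gamma$ over the plans $\gamma$ with marginals $\rho$ and $g$, and that $W_2$ metrizes weak convergence of probability measures on $\overline\Omega$, see \cite{AGS,OTAM}. The Jordan-Kinderlehrer-Otto (JKO) scheme \cite{JKO} obtains $\rho_{k+1}$ by minimizing $J(\rho)+W_2^2(\rho,\rho_k)/(2\tau)$; for its convergence in the subcritical planar Keller-Segel model, see \cite{BCC}.

In general $J$ is unbounded from below. Carrillo and Santambrogio \cite{CS} therefore added the constraint $\rho\le1/(\chi\tau)$. They proved that, for any $\lambda>1$ and small $\tau$, one step lowers $\ninf{\rho}^{-1}$ by at most $\lambda\chi\tau$, whatever the diffusion. Their proof requires a convex domain. It derives optimality conditions with a pressure, shows that the minimizer is positive and Lipschitz, and uses Caffarelli's regularity theory to evaluate the Monge-Amp\`ere equation at a maximum point of the density. General nonlinearities and data are then reached by approximation, which gives the bound for one minimizer only.

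The same maximum point method is applied to Fokker-Planck equations in \cite[Section 3]{DMS}. Other $L^\infty$ bounds for Keller-Segel schemes, for specific diffusions and in regimes without blow-up, are proved in \cite{DMS,Elbar,LM}. Comparison principles between two solutions of a convex JKO problem are given in \cite{JKT,LS}.

Here we prove the theorem of \cite{CS} without any regularity of the minimizer $\rho$. Since the interaction energy is concave, we may freeze the potential $V=-\chi u_\rho$. Without diffusion, a particle starting at $y$ would then go to the point $S(y)$ minimizing $V(x)+|x-y|^2/(2\tau)$. The upper bound on $\Delta V$ limits how much $S$ can compress volumes. If $\rho$ exceeded the resulting bound, we could send a little mass to $S(y)$ instead of its actual destination. This would strictly lower the cost without increasing $\int f(\rho)$.

Both ingredients have classical origins. The volume bound is the Alexandrov-Bakelman-Pucci argument with paraboloids, as used by Cabr\'e \cite{Cabre} and Savin \cite{Savin}. The competitor adapts Otto's proof of the maximum principle for schemes without drift \cite{Otto}, see also Agueh \cite[Section 2.1]{Agueh}, where mass is returned to its starting point; a recent version for general convex energies is in \cite[Lemma 5.4]{Laschos}. Our contribution is to send the mass to $S(y)$, which joins the two arguments. From \cite{CS} we keep the existence argument and the use of the constraint to solve the final scalar inequality.

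Section \ref{sec2} contains the proof. Section \ref{sec3}, on which the estimate does not depend, recovers the short-time existence results of \cite{CS} by standard arguments.

\section{$L^\infty$-estimates}\label{sec2}

Fix $\tau>0$ and a probability density $g\in L^\infty(\Omega)$. Let $\pical_M$ be the set of probability densities on $\Omega$ bounded by $M$, and consider
\begin{equation}\label{min}
\min\left\{J(\rho)+\frac{W_2^2(\rho,g)}{2\tau}\;:\;\rho\in\pical_M\right\},
\qquad\text{where }\ \frac1{|\Omega|}\le M\le\frac1{\chi\tau}.
\end{equation}
The lower bound on $M$ only says that $\pical_M$ is not empty.

\begin{theorem}\label{main}
Problem \eqref{min} has a solution. If $\lambda>1$ and
$$
\tau\ninf{g}\le c_0:=\frac{\lambda-1}{\lambda^2\chi},
$$
then every solution $\rho$ satisfies
\begin{equation}\label{est}
\ninf{\rho}\le\frac{\ninf{g}}{1-\lambda\tau\chi\ninf{g}},
\qquad\text{that is,}\qquad
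\ninf{\rho}^{-1}\ge\ninf{g}^{-1}-\lambda\tau\chi.
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1]{CS}, where $M=1/(\chi\tau)$, $\Omega$ is convex, and the bound for all minimizers requires $\inf_{t>0}tf''(t)>0$ and $\log g\in C^{0,\alpha}$. The penalty is written there as $W_2^2/\tau$, while the computations use the cost $|x-y|^2/2$, which corresponds to \eqref{min}. The penalty $W_2^2/\tau$ with the cost $|x-y|^2$ is covered too: apply Theorem \ref{main} with $\tau/2$ in place of $\tau$ and the same $M$, which gives a stronger bound.
\end{remark}

Given $V\in C(\overline\Omega)$, set
$$
c(x,y):=V(x)+\frac{|x-y|^2}{2\tau}.
$$
Any minimizer of $c(\cdot,y)$ on $\overline\Omega$ is a subgradient at $y$ of the convex function
$$
\psi(y):=\max_{x\in\overline\Omega}\big\{x\cdot y-\tfrac12|x|^2-\tau V(x)\big\}.
$$
Hence, for a.e.\ $y\in\Omega$, the minimizer is unique and equals $S(y):=\nabla\psi(y)$. The Borel map $S$ is the \emph{proximal map} of $V$. We need two facts about it.

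\begin{lemma}\label{volume}
Suppose that $\Delta V\le A$ in the sense of distributions in $\Omega$, for a constant $A\ge0$. Then $|S^{-1}(B)|\le(1+\tau A/d)^d\,|B|$ for every Borel set $B\subset\Omega$.
\end{lemma}

\begin{lemma}\label{compare}
Suppose that $\rho$ minimizes
\begin{equation}\label{frozen}
\int f(\rho)\dd x+\int V\rho\dd x+\frac{W_2^2(\rho,g)}{2\tau}
\end{equation}
on $\pical_M$, and that the image measure $S_\#g$ has a density bounded by $L$. Then $\rho\le L$ a.e.
\end{lemma}

We first deduce the theorem, and then prove the lemmas.

\begin{proof}[Proof of Theorem \ref{main}]
The set $\pical_M$ is weakly compact in $L^2(\Omega)$. On this set, $\int f(\rho)$ is weakly lower semicontinuous by convexity, and $W_2^2(\rho,g)$ is weakly continuous. So is $\int|\nabla u_\rho|^2$, because $L^2$ embeds compactly in $H^{-1}$. A minimizer therefore exists.

Let $\rho$ be any minimizer, and put $m:=\ninf\rho$, $G:=\ninf g$ and $V:=-\chi u_\rho$. Since $\rho$ is bounded and nonnegative, $u_\rho$ is continuous on $\overline\Omega$, nonnegative, and zero on $\partial\Omega$ \cite[Theorems 8.1 and 8.30]{GT}. For $\tilde\rho\in\pical_M$, expanding $\int|\nabla u_{\tilde\rho}-\nabla u_\rho|^2\ge0$ gives
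\begin{equation}\label{concave}
-\frac\chi2\int|\nabla u_{\tilde\rho}|^2\le-\frac\chi2\int|\nabla u_\rho|^2+\int V(\tilde\rho-\rho).
\end{equation}
Thus $\rho$ also minimizes \eqref{frozen}, with this fixed $V$.

For $x\in\partial\Omega$ and $y\in\Omega$ we have $c(x,y)>0\ge c(y,y)$, so $S$ takes its values in $\Omega$. As $\Delta V=\chi\rho\le\chi m$, Lemma \ref{volume} shows that $S_\#g$ has a density bounded by $G(1+\tau\chi m/d)^d$. By Lemma \ref{compare},
\begin{equation}\label{scalar}
m\le G\left(1+\frac ad\right)^d\le Ge^{a},\qquad\text{where } a:=\tau\chi m\le\tau\chi M\le1.
\end{equation}
Let $\theta:=1-1/\lambda$, so that $\chi c_0=\theta(1-\theta)$. Then
$$
ae^{-a}\le\tau\chi G\le\theta(1-\theta)\le\theta e^{-\theta}.
$$
Since $s\mapsto se^{-s}$ is strictly increasing on $[0,1]$, we get $a\le\theta$. By \eqref{scalar} again, $G\ge m(1-a)\ge m/\lambda$. Hence $a\le\lambda\tau\chi G$, and so $G\ge m(1-\lambda\tau\chi G)$. This is \eqref{est}, because $\lambda\tau\chi G\le\theta<1$.
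\end{proof}

\begin{proof}[Proof of Lemma \ref{volume}]
By outer regularity and exhaustion, we may take $B$ open with $\overline B\subset\Omega$. Suppose first that $V$ is smooth in $B$; only the bound $\Delta V\le A$ in $B$ will be used. Let $\Phi(x):=x+\tau\nabla V(x)$. If $x=S(y)\in B$, the first and second order conditions for a minimum read $y=\Phi(x)$ and $D\Phi(x)\ge0$. So $S^{-1}(B)\subset\Phi(\Gamma)$, where $\Gamma:=\{x\in B: D\Phi(x)\ge0\}$. The area formula and the arithmetic-geometric mean inequality give
$$
|S^{-1}(B)|\le\int_\Gamma\det D\Phi\le\int_\Gamma\left(1+\frac{\tau\Delta V}d\right)^d\le\left(1+\frac{\tau A}d\right)^d|B|.
$$

In general, extend $V$ continuously to $\R^d$ and mollify it. The mollifications $V_n$ converge uniformly to $V$ on $\overline\Omega$ and satisfy $\Delta V_n\le A$ in $B$ for large $n$. Let $S_n$ be their proximal maps. Every limit point of $S_n(y)$ minimizes $c(\cdot,y)$, so $S_n\to S$ a.e. As $B$ is open, Fatou's lemma gives $|S^{-1}(B)|\le\liminf_n|S_n^{-1}(B)|$.
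\end{proof}

\begin{proof}[Proof of Lemma \ref{compare}]
Fix a Borel representative $\rho:\overline\Omega\to[0,M]$, and suppose that $B:=\{\rho>L\}$ has positive measure. Let $\gamma$ be an optimal plan between $\rho$, in the variable $x$, and $g$, in the variable $y$. Then
$$
\gamma(\{x\in B\})=\int_B\rho>L|B|\ge\gamma(\{S(y)\in B\}).
$$
Hence, for some $\delta>0$, the set
$$
E:=\{(x,y)\;:\;\rho(x)\ge L+2\delta,\ \ \rho(S(y))\le L\}
$$
has $\gamma(E)>0$. In particular $L+2\delta\le M$. We redirect the fraction $\ve:=\delta/M$ of this part of the plan from $x$ to $S(y)$:
$$
\tilde\gamma:=\gamma-\ve\,\gamma|_E+\ve\,R_\#(\gamma|_E),\qquad R(x,y):=(S(y),y).
$$
The second marginal of $\tilde\gamma$ is still $g$. The first is $\tilde\rho=\rho-\ve\alpha+\ve\beta$, where $\alpha\le\rho\le M$ is concentrated on $\{\rho\ge L+2\delta\}$, and $\beta\le S_\#g\le M$ is concentrated on $\{\rho\le L\}$. Since $\ve\alpha,\ve\beta\le\delta$,
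$$
\tilde\rho(x)\ \text{ lies between }\ \rho(x)\ \text{ and }\ L+\delta\qquad\text{for a.e. }x.
$$
Thus $\tilde\rho\in\pical_M$. Moreover, if $\ell$ is a subgradient of $f$ at $L+\delta$, the convex function $f(s)-\ell s$ is minimal at $L+\delta$, so $f(\tilde\rho)-\ell\tilde\rho\le f(\rho)-\ell\rho$ a.e. The two densities have the same mass, and therefore $\int f(\tilde\rho)\le\int f(\rho)$.

On $E$ we have $x\ne S(y)$, hence $c(S(y),y)<c(x,y)$. Consequently
$$
\int V\tilde\rho+\frac{W_2^2(\tilde\rho,g)}{2\tau}\le\int c\dd\tilde\gamma<\int c\dd\gamma=\int V\rho+\frac{W_2^2(\rho,g)}{2\tau},
$$
which contradicts the minimality of $\rho$.
\end{proof}

The proof of Theorem \ref{main} is complete. Iterating it gives \cite[Theorem 2]{CS}, now for any choice of the minimizers.

\begin{theorem}\label{iter}
Let $\rho_0\in L^\infty(\Omega)$ be a probability density, and let $t_0,\ve_0>0$ and $\lambda>1$ satisfy $\ninf{\rho_0}^{-1}-\lambda\chi t_0\ge\ve_0$. Let $\tau\le\ve_0c_0$, and let $\rho_{k+1}$ be any solution of \eqref{min} with $g=\rho_k$. Then
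$$
\ninf{\rho_k}^{-1}\ge\ninf{\rho_0}^{-1}-\lambda\chi k\tau\ge\ve_0\qquad\text{for }0\le k\le\lfloor t_0/\tau\rfloor .
$$
In particular these densities are at most $1/(4\chi\tau)$.
\end{theorem}

\begin{proof}
The bound at step $k$ gives $\tau\ninf{\rho_k}\le\tau/\ve_0\le c_0$, so \eqref{est} gives the bound at step $k+1$. The last assertion follows from $c_0\le1/(4\chi)$.
\end{proof}

\subsection{Variants: other boundary conditions and the whole space}

We used only three properties of the interaction: the concavity inequality \eqref{concave}; the continuity of $u_\rho$, with $-\Delta u_\rho\le\ninf\rho$; and the fact that $S$ avoids $\partial\Omega$. We check them in the other settings discussed in \cite{CS}, where the interaction energy is $-\frac\chi2\int\rho u_\rho$.

\smallskip
\noindent 1. \emph{Neumann conditions on a convex domain.} Let $-\Delta u=\rho-1/|\Omega|$ with $\int u=0$, or let $-\Delta u+u=\rho$, in which case $u\ge0$. In both cases we impose $\nabla u\cdot\nn=0$. The interaction energy is concave and weakly continuous, $-\Delta u\le\rho$, and $u\in C(\overline\Omega)$ for bounded $\rho$ \cite{Nittka}.

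Suppose that, for some $y\in\Omega$, the function $c(\cdot,y)$ is minimal at a boundary point, which we take as the origin. Then $w:=\tau(c(\cdot,y)-c(0,y))\ge0$ has bounded Laplacian. Its weak normal derivative is $(x-y)\cdot\nn$, which is at least $\operatorname{dist}(y,\partial\Omega)>0$ by convexity. On a smooth domain this already contradicts minimality. In general, testing with $\frac12(r^2-|x|^2)_+$ gives, with constants $C_1,C_2>0$,
$$
\int_{\Omega\cap B_r}x\cdot\nabla w\le C_1r^{d+2}-C_2r^{d+1}<0\qquad\text{for small }r.
$$
Let $N(r):=\int_{\Omega\cap B_r}w$. Since $x\cdot\nn\ge0$ on $\partial\Omega$, the divergence theorem for the field $xw$ yields $rN'(r)<d\,N(r)$ for a.e.\ small $r$. So $r^{-d}N(r)$ is strictly decreasing near $0$. This is impossible, as it is nonnegative and tends to $0$ as $r\to0$. Theorems \ref{main} and \ref{iter} thus hold unchanged.

\smallskip
\noindent 2. \emph{The whole space and the torus.} Lemma \ref{volume} holds on $\R^d$ for continuous $V$ bounded from below. Indeed $V_n\to V$ locally uniformly, and $V_n\ge\inf V$ keeps $S_n(y)$ bounded. For periodic $V$, the map $S$ commutes with the periods, so the lemma passes to the flat torus. Both theorems follow there, for either of the two elliptic equations above.

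On $\R^d$, consider densities with finite second moment and $u_\rho=-U*\rho$, where $U$ is the fundamental solution of the Laplacian. For bounded $\rho$, the function $u_\rho$ is continuous and bounded from above. In the proof of Lemma \ref{compare}, shrink $E$ so that $x$ and $S(y)$ are bounded on it. Then $\mu:=\tilde\rho-\rho$ is bounded, with compact support and zero mean, so $\int\mu u_\mu=\int|\nabla u_\mu|^2\ge0$. This is the concavity inequality for the only competitor we use. Hence \eqref{est} holds for every minimizer of finite energy. For the existence of minimizers on $\R^d$ we refer to \cite[Section 2.1]{CS}.

\section{Local existence for bounded data}\label{sec3}

For completeness we pass to the limit $\tau\to0$, using the method of \cite{JKO} and Minty's monotonicity trick. Assume also that $f\in C^1((0,\infty))$, and normalize $f(0)=0$. Set $\Psi(s):=sf'(s)-f(s)$ for $s>0$ and $\Psi(s):=0$ for $s\le0$, so that formally $\rho\nabla f'(\rho)=\nabla\Psi(\rho)$. The function $\Psi$ is nondecreasing. It is continuous at $0$ because $0\le\Psi(s)\le f(2s)-2f(s)$ for $s>0$.

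\begin{theorem}
Let $\rho_0\in L^\infty(\Omega)$ be a probability density and $T<(\chi\ninf{\rho_0})^{-1}$. Then \eqref{syst} has a bounded weak solution on $[0,T]$. More precisely, there is a $W_2$-continuous curve of uniformly bounded densities $\rho_t$, with $\Psi(\rho)\in L^2(0,T;H^1(\Omega))$, such that
\begin{equation}\label{weak}
\int_\Omega\zeta\,(\rho_t-\rho_0)=\int_0^t\!\!\int_\Omega\nabla\zeta\cdot\big(\chi\rho\nabla u_\rho-\nabla\Psi(\rho)\big)
\end{equation}
for all $t\in[0,T]$ and $\zeta\in C_c^\infty(\R^d)$.
\end{theorem}

\begin{proof}
Choose $t_0>T$, $\lambda$ and $\ve_0$ as in Theorem \ref{iter}, and run the scheme with small $\tau$ and $M=1/(\chi\tau)$. Since $J$ is bounded on $\pical_{1/\ve_0}$, comparing each $\rho_k$ with $\rho_{k-1}$ gives
\begin{equation}\label{sum}
\sum_{1\le k\le t_0/\tau}W_2^2(\rho_k,\rho_{k-1})\le C\tau .
\end{equation}
Let $\gamma_k$ be an optimal plan between $\rho_k$ and $\rho_{k-1}$, and define a vector field $q_k$ by
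$$
\int\xi\cdot q_k=\frac1\tau\int\xi(x)\cdot(x-y)\dd\gamma_k\qquad\text{for }\xi\in L^2(\Omega;\R^d).
$$
By the Cauchy-Schwarz inequality, $\|q_k\|_{L^2}\le\ve_0^{-1/2}W_2(\rho_k,\rho_{k-1})/\tau$.

As $\rho_k\le M/4$, the density $(\mathrm{id}+s\xi)_\#\rho_k$ belongs to $\pical_M$ for $\xi\in C_c^\infty(\Omega;\R^d)$ and small $|s|$. Insert it in \eqref{frozen}, with $V=-\chi u_{\rho_k}$ and $g=\rho_{k-1}$, and bound the squared distance by $\int|x+s\xi(x)-y|^2\dd\gamma_k$. Differentiating at $s=0$, we find
$$
q_k=\chi\rho_k\nabla u_{\rho_k}-\nabla\Psi(\rho_k)
$$
in the sense of distributions in $\Omega$.

Let $(\rho^\tau_t,q^\tau_t):=(\rho_k,q_k)$ for $t\in((k-1)\tau,k\tau]$, and $\rho^\tau_0:=\rho_0$. By \eqref{sum}, $q^\tau$ is bounded in $L^2((0,T)\times\Omega)$, so $\Psi(\rho^\tau)$ is bounded in $L^2(0,T;H^1(\Omega))$. Also $W_2(\rho^\tau_t,\rho^\tau_s)\le C\sqrt{|t-s|+\tau}$. By the Arzel\`a-Ascoli argument, along a subsequence $\rho^\tau_t\to\rho_t$ for every $t$, where $\rho$ is a $W_2$-continuous curve. The bound $\rho^\tau\le1/\ve_0$ makes this convergence weak in $L^2(\Omega)$, hence strong in $H^1(\Omega)'$. By dominated convergence, $\rho^\tau\to\rho$ strongly in $L^2(0,T;H^1(\Omega)')$. In particular $\nabla u_{\rho^\tau}\to\nabla u_\rho$ strongly in $L^2((0,T)\times\Omega)$.

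We may assume $\Psi(\rho^\tau)\rightharpoonup P$ in $L^2(0,T;H^1(\Omega))$. Then $\iint\rho^\tau\Psi(\rho^\tau)\to\iint\rho P$, so for every bounded measurable $\eta$,
$$
0\le\iint(\Psi(\rho^\tau)-\Psi(\eta))(\rho^\tau-\eta)\longrightarrow\iint(P-\Psi(\eta))(\rho-\eta).
$$
Take $\eta=\rho\pm s\varphi$ with $\varphi$ bounded, divide by $s$ and let $s\downarrow0$. This gives $P=\Psi(\rho)$, and therefore $q^\tau\rightharpoonup\chi\rho\nabla u_\rho-\nabla\Psi(\rho)$. Finally, Taylor's formula gives
$$
\left|\int\zeta\,(\rho_k-\rho_{k-1})-\tau\int\nabla\zeta\cdot q_k\right|\le\frac12\ninf{D^2\zeta}\,W_2^2(\rho_k,\rho_{k-1}).
$$
Summing over $1\le k\le\lceil t/\tau\rceil$, using \eqref{sum} and letting $\tau\to0$, we obtain \eqref{weak}.
\end{proof}

\end{document}
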